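\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\refname}{\centerline{\normalsize REFERENCES}}

\begin{document}

\begin{center}\bfseries
A SHORT COMPUTATION OF THE EULER CHARACTERISTIC\\
OF GENERALIZED KUMMER VARIETIES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

This note gives a short proof that, for every complex abelian surface $A$
and every $n\ge1$, Beauville's generalized Kummer variety $K_{n-1}(A)$
(\cite{B}) has Euler characteristic $n^3\sigma(n)$, where
$\sigma(n)=\sum_{d\mid n}d$. Write $A^{[m]}$ for the Hilbert scheme of
subschemes $Z\subset A$ of length $m$, and $s(Z)\in A$ for the sum of the
points of $Z$, counted with multiplicities. We compare
$K_{n-1}(A)=\{Z\in A^{[n]}\mid s(Z)=0\}$ with the varieties
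$$W_j=\{\,(a,Z)\in A\times A^{[n-j]}\mid ja+s(Z)=0\,\}
\qquad(1\le j\le n).$$
All of them map to the space of $0$-cycles of degree $n$ and sum $0$, and
the relation
$$n\,e(K_{n-1}(A))=\sum_{j=1}^n\sigma(j)\,e(W_j)$$
can be checked over one cycle at a time, where it reduces to the classical
recurrence for the number of partitions. For $j<n$, the variety $W_j$ maps
to $A$ with isomorphic fibers, so its Euler characteristic vanishes. The
remaining variety $W_n$ consists of the $n^4$ points of $n$-torsion of $A$,
and the formula follows.

The formula is due to G\"ottsche (\cite{Go}, cor.~2.4.13), who obtained the
Betti numbers of $K_{n-1}(A)$ from the Weil conjectures; it is proved with
perverse sheaves in \cite{GS}. It is the goal of Debarre's paper \cite{D}
(cor.~3.7 of the e-print), which reaches it by counting curves of genus $2$
on $A$ and deforming a symplectic variety built from their linear system
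into a generalized Kummer variety. We neither use nor reprove these
intermediate results. An elementary proof was given by Gulbrandsen
(\cite{Gu}) and extended to higher dimensions by Shen (\cite{S}); both first
reduce to the case where $A$ has an elliptic factor. Gulbrandsen and Ricolfi
(\cite{GR}) avoid this reduction. There are also approaches through power
structures on relative or equivariant Grothendieck rings (\cite{MS},
\cite{OS}).

The closest arguments to ours are those of \cite{Gu}, \cite{S} and
\cite{GR}, from which we take the idea of combining the two classical lemmas
of \S1. These papers stratify a space of cycles by the partitions of $n$,
find a recursion for the Euler characteristics of the strata, and evaluate
the resulting sum over partitions by induction. What seems to be new here is
proposition~\ref{relation}, which makes all three steps unnecessary. The
$W_j$ are related to the incidence correspondences of \cite{GR}, but there a
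point is removed from a cycle with its whole multiplicity, and so must avoid
the remaining points. We let $a$ lie on $Z$, and this is why all terms but
one vanish. A vanishing of the same kind underlies the use of dual numbers
in \cite{OS}.

\section{The fibers of the Hilbert--Chow morphism}

Varieties are complex, reduced and quasi-projective; they may be singular or
reducible. The topological Euler characteristic $e$ is additive for
partitions into locally closed subvarieties (\cite{F}, \S4.5) and
multiplicative for products. We use two more of its standard properties.

\begin{itemize}
\item[(a)] For any morphism $f:X\to S$, there is a finite partition of $S$
into locally closed subvarieties $S_i$ such that all fibers of $f$ over
$S_i$ have the same Euler characteristic $e_i$, and for any such partition
$e(X)=\sum e_i\,e(S_i)$. (This follows from generic topological local
triviality, \cite{V}, cor.~5.1.) In particular, a linear relation between
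the Euler characteristics of finitely many varieties over $S$ holds as soon
as it holds for their fibers over each point of $S$.
\item[(b)] If a torus $T=(\C^*)^d$ acts algebraically on a projective
variety $X$, then $e(X)=e(X^T)$ (\cite{BB}).
\end{itemize}

Let $A$ be an abelian surface and let $\rho:A^{[m]}\to A^{(m)}$ be the
Hilbert--Chow morphism, which takes a subscheme to its $0$-cycle; for $m=0$,
both spaces are a point. For an effective $0$-cycle $\xi$, we set
$H_\xi=\rho^{-1}(\xi)$. Let $p(m)$ be the number of partitions of $m$, with
$p(0)=1$ and $p(m)=0$ for $m<0$. The next two lemmas are well known (see
\cite{ES} for a much finer form of the first); we include their proofs.

\begin{lemma}\label{fiber}
If $\xi=\sum m_i[a_i]$, where the points $a_i$ are distinct and $m_i\ge0$,
then $e(H_\xi)=\prod p(m_i)$.
\end{lemma}

\begin{proof}
Since $H_\xi$ is the product of the $H_{m_i[a_i]}$, we may assume
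$\xi=m[a]$ with $m\ge1$. An ideal of colength $m$ in $\mathcal O_{A,a}$
contains the $m$-th power of the maximal ideal, so $H_\xi$ is the projective
variety of ideals of colength $m$ in $\C[x,y]/(x,y)^m$. The torus $(\C^*)^2$
acts on it by rescaling $x$ and $y$. Distinct monomials have distinct
characters, hence the fixed points are the monomial ideals. Taking the
monomials outside the ideal puts these in bijection with the Young diagrams
with $m$ boxes, and (b) applies.
\end{proof}

\begin{lemma}\label{recurrence}
For all $m\ge0$, one has $m\,p(m)=\sum_{j\ge1}\sigma(j)\,p(m-j)$.
\end{lemma}

\begin{proof}
The left-hand side is the sum of all the parts of all the partitions of $m$.
There are $p(m-kd)$ partitions of $m$ in which the part $d$ occurs at least
$k$ times, so $d$ occurs $\sum_{k\ge1}p(m-kd)$ times altogether. Hence
$m\,p(m)=\sum_{d,k\ge1}d\,p(m-kd)$. Now collect the terms with $kd=j$.
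\end{proof}

\section{The Euler characteristic of $K_{n-1}(A)$}

Fix $n\ge1$. Recall that, for $1\le j\le n$, the subvariety $W_j$ of
$A\times A^{[n-j]}$ is defined by the equation $ja+s(Z)=0$.

\begin{proposition}\label{relation}
One has $n\,e(K_{n-1}(A))=\sum_{j=1}^n\sigma(j)\,e(W_j)$.
\end{proposition}

\begin{proof}
Let $S\subset A^{(n)}$ be the variety of cycles with sum $0$, and consider
the morphisms
$$\rho:K_{n-1}(A)\to S\qquad\text{and}\qquad
f_j:W_j\to S,\quad (a,Z)\mapsto j[a]+\rho(Z).$$
By (a), it is enough to prove the relation for their fibers over a point
$\xi=\sum m_i[a_i]$ of $S$, where the $a_i$ are distinct and $\sum m_i=n$.
The fiber of $\rho$ is $H_\xi$. Since $\xi$ has sum $0$, any pair $(a,Z)$
with $j[a]+\rho(Z)=\xi$ lies in $W_j$, so that
$$f_j^{-1}(\xi)=\coprod_{i\,:\,m_i\ge j}\{a_i\}\times H_{\xi-j[a_i]}.$$
Lemmas \ref{fiber} and \ref{recurrence} now give
\begin{align*}
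\sum_{j=1}^n\sigma(j)\,e\bigl(f_j^{-1}(\xi)\bigr)
&=\sum_i\Bigl(\sum_{j=1}^n\sigma(j)\,p(m_i-j)\Bigr)\prod_{k\ne i}p(m_k)\\
&=\sum_i m_i\prod_k p(m_k)\;=\;n\,e(H_\xi).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[\cite{Go}, \cite{GS}, \cite{D}]\label{main}
For every abelian surface $A$ and every $n\ge1$, one has
$e(K_{n-1}(A))=n^3\sigma(n)$.
\end{theorem}

\begin{proof}
Let $j<n$. The fiber of the first projection $W_j\to A$ over a point $a$ is
$\{Z\in A^{[n-j]}\mid s(Z)=-ja\}$. Choose $b\in A$ with $(n-j)b=ja$.
Translation by $b$ adds $(n-j)b$ to $s(Z)$, hence maps this fiber
isomorphically onto the fiber over $0$. By (a), $e(W_j)$ is a multiple of
$e(A)$, which is $0$.

On the other hand, $W_n=\{a\in A\mid na=0\}$ has $n^4$ elements.
Proposition~\ref{relation} therefore reads
$n\,e(K_{n-1}(A))=\sigma(n)\,n^4$.
\end{proof}

For $n=2$, one has $W_1\simeq A$, and the relation is
$2\,e(K_1(A))=0+3\cdot16$. This gives the Euler characteristic $24$ of the
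Kummer surface.

\section{An extension to higher dimensions}

The same argument gives the main theorem of \cite{S}. Let $A$ now be an
abelian variety of dimension $g\ge1$, let $Y$ be a smooth connected variety,
and set $X=A\times Y$ and $d=\dim X$. For a finite subscheme $Z$ of $X$, let
$s(Z)$ be the sum of the projections to $A$ of its points, counted with
multiplicities, and set $K_{n-1}(X)=\{Z\in X^{[n]}\mid s(Z)=0\}$. Let
$p_d(m)$ be the number of monomial ideals of colength $m$ in
$\C[x_1,\dots,x_d]$, and define integers $c_j$ by
$$\sum_{j\ge1}c_jq^j=q\,\frac{P'(q)}{P(q)},\qquad\text{where}\quad
P(q)=\sum_{m\ge0}p_d(m)q^m .$$

\begin{proposition}[\cite{S}]
For every $n\ge1$, one has $e(K_{n-1}(X))=n^{2g-1}c_n\,e(Y)$.
\end{proposition}

\begin{proof}
Lemma \ref{fiber} holds on $X$ with $p_d$ in place of $p$, using the torus
$(\C^*)^d$. Lemma \ref{recurrence} is replaced by
$m\,p_d(m)=\sum_{j=1}^mc_j\,p_d(m-j)$, which restates the definition of the
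$c_j$. The proof of proposition~\ref{relation} then gives
$n\,e(K_{n-1}(X))=\sum_{j=1}^nc_j\,e(W_j)$, where
$$W_j=\{\,((a,y),Z)\in X\times X^{[n-j]}\mid ja+s(Z)=0\,\}.$$
For $j<n$, translations by $A$ identify the fibers of $W_j\to X$ with one
another, and $e(X)=0$, so $e(W_j)=0$. Finally, $W_n$ is a disjoint union of
$n^{2g}$ copies of $Y$.
\end{proof}

For an abelian threefold, MacMahon's formula
$P(q)=\prod_{m\ge1}(1-q^m)^{-m}$ gives $c_n=\sum_{m\mid n}m^2$, and we
recover the value $n^5\sum_{m\mid n}m^2$ found in \cite{GR} and \cite{S}.

\end{document}
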